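\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\begin{document}

\title{Lax pairs and conserved charges of M-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lax pair for relativistic extended objects is enlarged so that
it yields, for every $M$, all Poincar\'e charges. For $M\geq 2$ no Lax
pair can have further polynomial invariants: every conserved observable
that is polynomial in the fields, local or not, is proved to be a
polynomial in these charges.
\end{abstract}

\maketitle

\noindent
Closed $M$--dimensional objects moving in Minkowski space of dimension
$D=d+2$ obey polynomial equations in light--cone coordinates (reviewed
in \cite{rev}). In \cite{dual}, following \cite{sq}, these were put into
Lax form by means of dual variables $P$ and $Q$. The anticommutators of
the Lax operators, obtained there for $M=1,2\ (\mathrm{mod}\ 4)$, give
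only the Hamiltonian, and no further conserved quantity came with the
$r$--matrix of \cite{rm}. Since strings have infinitely many \cite{Po},
and hints of integrability have been noticed for $M>1$ \cite{graph}, one
would like to know how many a better Lax pair could give. To answer
this, start from
\begin{equation}\label{eom}
\begin{split}
&\dot x=p,\qquad \dot p=\Delta x,\qquad \dot\zeta=\tfrac12(p^2+g),
\qquad \partial_r\zeta=p\cdot\partial_r x,\\
&g_{rs}:=\partial_r x\cdot\partial_s x,\qquad g:=\det(g_{rs}),\qquad
\Delta:=\partial_r\, g g^{rs}\partial_s ,
\end{split}
\end{equation}
where $z=(x,p,\zeta)$ is a smooth $\mathbb R^{2d+1}$--valued function on
a closed, connected, oriented $M$--manifold $\mathbb M$ of volume $1$,
whose density is $1$ in the coordinates $\varphi^r$ used. Where $g>0$,
(\ref{eom}) says that $X=(t,x,\zeta)$ is a timelike extremal submanifold
for the metric $dx^2-2\,dt\,d\zeta$.\\[0.15cm]
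With real symmetric Clifford matrices $\gamma^i$, and
$e_r:=\partial_r x_i\gamma^i$, let
\begin{equation}\label{PQ}
\begin{split}
&P=p_i\gamma^i,\qquad Q=e_{[1}\cdots e_{M]},\qquad
\Omega^r=\frac{\varepsilon^{rr_2\ldots r_M}}{(M-1)!}\,e_{r_2}\cdots e_{r_M},\\
&\Psi=\begin{pmatrix}P\\ Q^T\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&\Omega^r\\ (\Omega^r)^T&0\end{pmatrix}\partial_r .
\end{split}
\end{equation}
$P,Q,\Omega^r$ are those of \cite{dual}; placing $P$ and $Q$ in separate
blocks is taken from the case $M=2$ in \cite{rm}. As
$\partial_r\Omega^r=0$, the operator $\Sigma$ is antisymmetric. From
$QQ^T=g$ and $\Omega^r=g^{rs}e_sQ$ one gets
$\Omega^r\partial_rQ^T=\partial_r(gg^{rs}e_s)=\dot P$. The part of degree
$M$ in $\partial_rP\,\Omega^r$ is $\dot Q$, and the part of degree $M-2$
vanishes because $\partial_{[r}p\cdot\partial_{s]}x=0$. Moreover
$\ddot\zeta=p\cdot\Delta x+gg^{rs}\partial_rx\cdot\partial_sp=\Delta\zeta$.
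So for all $M$ and $d$
\begin{equation}\label{lin}
\dot\Psi=\Sigma\Psi,\qquad \Psi^T\Psi=(p^2+g)\mathbf 1,\qquad
\ddot f=\Delta f\quad\text{for } f=1,t,x_i,\zeta .
\end{equation}
Add to the constant fermionic variables of \cite{dual},
$[\theta_\alpha(\varphi),\theta_{\alpha'}(\varphi')]_+
=\delta_{\alpha\alpha'}\delta(\varphi,\varphi')$, one constant bosonic
pair, $[b(\varphi),\tilde b(\varphi')]=\delta(\varphi,\varphi')$, and put
\begin{equation}\label{lax}
\begin{split}
&L_\beta=\int\Psi_{\alpha\beta}\theta_\alpha,\qquad
L_f=\int(f\,b+\dot f\,\tilde b),\\
&A=\frac12\int\big(\tilde b\Delta\tilde b-b^2-\theta^T\Sigma\theta\big).
\end{split}
\end{equation}
Since $[\theta,A]=-\Sigma\theta$, $[b,A]=\Delta\tilde b$ and
$[\tilde b,A]=b$, the evolution equations in (\ref{lin}) are equivalent
to $\dot L=[L,A]$ for all these $L$, with invariants
\begin{equation}\label{inv}
[L_\beta,L_{\beta'}]_+=\delta_{\beta\beta'}\int(p^2+g),\qquad
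[L_f,L_h]=\int(f\dot h-h\dot f).
\end{equation}
The latter span the $\frac12D(D+1)$ charges $J_K=\int K(X)\cdot\dot X$
of the Killing fields $K$ of Minkowski space. One of them,
$J_{\partial_\zeta}=-1$, is a number; let $J_I$ be a basis of the others
modulo constants.\\[0.15cm]
The main point is that this elementary extension is already the last
possible one. Let $\mathcal P$ be a connected component of the set of
all $z$ with $g>0$ and $d\zeta=p\cdot dx$ (which requires $d>M$). An
\emph{observable} is a smooth functional $F(t,z)$, defined for $t$ in an
interval and $z$ near $\mathcal P$, such that
\begin{itemize}
\item its functional derivative is a smooth function on $\mathbb M$,
depending smoothly on $(t,z)$, as needed for Poisson brackets;
\item on $\mathcal P$ it is gauge invariant, i.e. invariant under the
volume preserving diffeomorphisms isotopic to the identity.
\end{itemize}
Call $F$ \emph{$N$--local} if, for $z\in\mathcal P$ and $v_j$ tangent to
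$\mathcal P$ with pairwise disjoint supports,
\begin{equation}\label{Nloc}
D^{N+1}F(t,z)(v_0,\ldots,v_N)=0 .
\end{equation}
This holds for every polynomial of degree $\leq N$ in the fields,
whatever its integral kernels. It also holds for every $N$--fold
integral over $\mathbb M$ of a function of the $N$ points and of
finitely many derivatives of $z$ at them.\\[0.15cm]
\textbf{(A)} \textit{For $M\geq2$, every conserved $N$--local observable
is on $\mathcal P$ a polynomial of degree $\leq N$, with constant
coefficients, in the Poincar\'e charges $J_I$.}\\[0.15cm]
For $M=1$ this is false, as $\int f(p+x')$ is conserved for any $f$.
The closest predecessors of (A) concern massive quantum fields: the
Coleman--Mandula theorem \cite{CM}, and the study of non--local charges
in \cite{BLR}, whose notion of genus is the model for (\ref{Nloc}). No
$S$--matrix is used here. The proof begins with the local symmetries,
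which are analysed through their highest derivatives, as was done for
Einstein's equations in \cite{AT}. (For minimal hypersurfaces, the point
symmetries and infinitely many contact symmetries of the
two--dimensional case are given in \cite{KM}.)\\[0.15cm]
\textbf{(B)} \textit{Let $M\geq2$, $d\geq M$. Let $\Phi$ be a normal
vector depending smoothly on the position and on finitely many
derivatives of the world--volume, on some open set of such jets. If
$\Phi$ solves the linearized equations on every solution, then locally
it is the normal part $K^\perp$ of a Killing field plus a constant
multiple of the dilation.}\\[0.15cm]
To see this, write the world--volume as a graph $u(y^0,\ldots,y^M)$
over a timelike plane, with $u$ in the orthogonal complement, and
identify normal vectors with variations of $u$, so that
$K^\perp=K^u-K^au_a$. With $G_{ab}$ the induced metric, used to raise
indices, the equation and its linearization are
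\begin{equation}\label{E}
E:=G^{ab}u_{ab}=0,\qquad
E'\Phi=G^{ab}\partial_a\partial_b\Phi-2u^{ab}(u_a\cdot\partial_b\Phi)=0 .
\end{equation}
On normal vectors, $E'$ is the covariant wave operator plus a term
without derivatives. Given the lower ones, the derivatives of order
$k\geq2$ of a solution are free except for their trace. They can thus
be changed by any traceless symmetric tensor, and these are spanned by
the $\eta^{\otimes k}\nu$ with $\eta$ null and $\nu$ normal (the same
tensors span for $k=1$). The assumption $M\geq2$ enters as follows:
\begin{equation}\label{dense}
\text{for null $\xi\neq0$, the null $\eta$ with $\eta\cdot\xi\neq0$
are dense in the null cone.}
\end{equation}
All arguments are local in the jet; identities that are polynomial in
the higher derivatives hold for all their values.\\[0.15cm]
(i) \textit{A function $f$ of a finite jet and of a null tangent vector
$\xi$, homogeneous of positive degree in $\xi$ and constant along the
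affinely parametrized null geodesics of all solutions, is zero.}

Let $f$ depend on derivatives up to order $k\geq2$. Changing those of
order $k+1$ by $\eta^{\otimes(k+1)}\nu$ changes $\frac{df}{ds}$ by
$\eta\cdot\xi$ times the derivative of $f$ in the direction
$\eta^{\otimes k}\nu$. By (\ref{dense}), $f$ does not depend on the
derivatives of order $k$. Hence $f=f(X,T,\xi)$, where $T$ is the tangent
space and $\xi\in T$. Along a geodesic, $\xi$ changes at the rate
$h(\xi,\xi)$ and $T$ at the rate $h(\xi,\cdot)$, with $h$ the second
fundamental form. Changing $h$ by $\eta^{\otimes2}\nu$ therefore adds to
the velocity of $(T,\xi)$ the action of the Lorentz generator
$(\eta\cdot\xi)\,\eta\wedge\nu$. By (\ref{dense}), $f$ is annihilated by
all generators in $T\wedge T^\perp$. Equivalently, the function
$\ell\mapsto f(X,\ell T,\ell\xi)$ on the Lorentz group is annihilated by
the left invariant fields in $T\wedge T^\perp$, hence by their
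commutators, which span $T\wedge T$. Among these is a boost that
preserves $T$ and rescales $\xi$. So $f=0$ by homogeneity.\\[0.15cm]
(ii) Let $\Phi$ be of order at most $m$, with $m\geq1$, and let
$\sigma(\xi)\nu$ be its derivative in the direction $\xi^{\otimes m}\nu$
($\xi$ null). Extend $\Phi$ smoothly to all $m$--jets. Since $E=0$ can
be solved for $u_{00}$, the expression $E'\Phi$, which vanishes on
solutions, is a finite sum $\sum C_\alpha\partial^\alpha E$. Linearizing
about a solution in a direction $\psi$ gives
\begin{equation}\label{second}
E'(\Phi'\psi)+(\delta_\Phi G^{ab})\psi_{ab}
+(\text{order}\leq1\text{ in }\psi)=\sum C_\alpha\partial^\alpha E'\psi .
\end{equation}
Insert a formal solution $\psi=e^{i\omega S}(\nu+\omega^{-1}\nu_1+\ldots)$
of $E'\psi=0$. Here $\xi=\nabla S$ is null, and
$\mathcal T\nu:=(2\nabla^\perp_\xi+\nabla^a\nabla_aS)\nu=0$; at a given
point $\xi$ and $\nu$ are otherwise arbitrary. The leading term of
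$E'(\Phi'\psi)$ is
$(i\omega)^{m+1}e^{i\omega S}\,\mathcal T(\sigma\nu)$, and
$\mathcal T(\sigma\nu)=2(\nabla^\perp_\xi\sigma)\nu$. Thus, along null
geodesics,
\begin{equation}\label{transport}
2\nabla^\perp_\xi\sigma=
\begin{cases}0,&m\geq2,\\
-(\delta_\Phi G^{ab})\xi_a\xi_b\,\mathbf 1,&m=1.\end{cases}
\end{equation}
The metric of the normal bundle is positive definite. For $m\geq2$,
(i) applied to $f=\mathrm{tr}\,\sigma^T\sigma$ gives $\sigma=0$, which
lowers the order. So $\Phi=\Phi(X,T)$. For $m=1$ the same argument shows
that the traceless part of $\sigma$ vanishes, i.e.
$\partial\Phi/\partial u_c=-K^c\mathbf 1$ for some functions $K^c$. In
other words, there is a unique vector $K(X,T)$ whose normal part with
respect to $T'$ agrees with $\Phi(X,T')$ to first order at $T'=T$. In
any graph coordinates it is $K=(K^c,\Phi+K^cu_c)$.\\[0.15cm]
(iii) Choose the graph coordinates so that $u_a=0$ at the point
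considered. There $G^{ab}u_{abc}=0$, and for all traceless $h_{ab}=u_{ab}$
\begin{equation}\label{quad}
0=E'\Phi=\Phi_{u_cu_d}(h_{ac},h^a{}_d)-2(\partial^aK^c)h_{ac}
+\partial^a\partial_a\Phi ,
\end{equation}
where $\partial_a$ now acts on the explicit $y$--dependence only. The
three terms have different degrees in $h$, so each vanishes. For
$h=\xi^{\otimes2}\mu+\eta^{\otimes2}\nu$ the first equals
$2(\xi\cdot\eta)\,\xi_c\eta_d\,\Phi_{u_cu_d}(\mu,\nu)$, whence
$\Phi_{u_cu_d}=0$. This gives $\partial K/\partial u_d=0$ at the point,
which was arbitrary; so $K=K(X)$. The second term gives
$\xi\cdot\partial_\xi K=0$ for null $\xi\in T$, hence for an open set of
null vectors of Minkowski space. So $K$ is a conformal Killing field,
$\partial_{(\mu}K_{\nu)}$ being $\kappa(X)$ times the metric. The third
term is then $-(M+1)(\nabla\kappa)^\perp$. As it vanishes for an open
set of $T$, $\kappa$ is constant. This proves (B).\\[0.15cm]
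To get from (B) to (A), $N-1$ of the $N$ arguments of $F$ will be frozen
in separate regions. Two standard facts are needed.
\begin{itemize}
\item Data in $\mathcal P$ have a unique smooth solution for short
times, with finite propagation speed. (The slices $t=$ const are
spacelike, $E=0$ is a quasilinear wave system with scalar principal
part \cite{Ho}, and the labels $\varphi$ are carried orthogonally to
the slices; cp. \cite{AAR} for $M=2$.)
\item Two positive densities on a ball that agree near its boundary and
have equal integrals are related by a compactly supported
diffeomorphism, which can be chosen smoothly in the densities \cite{Mo}.
\end{itemize}
Note also that replacing $p$ by
$p+g^{rs}(\partial_r\zeta-p\cdot\partial_rx)\partial_sx$ is a
\emph{local} retraction $R$ of a neighbourhood of $\mathcal P$ onto
$\mathcal P$.

Call $U\subset\mathbb M$ a \emph{patch} for $z$ if, after a rotation,
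$y=(x_1,\ldots,x_M)$ are coordinates near $\overline U$ and $y(U)$ is an
open ball $\mathcal B$. A \emph{modification} in $U$ is a $w$ of compact
support in $U$, with $z+w\in\mathcal P$, so small that $y$ remains a
diffeomorphism along $z+sw$, $0\leq s\leq1$. Put
$\delta_wF(z):=F(z+w)-F(z)$. Modifications in disjoint patches can be
added. Integrating (\ref{Nloc}) along the paths $R(z+sw_j)$ gives
$\delta_{w_0}\cdots\delta_{w_N}F=0$ for $N+1$ of them.\\[0.15cm]
\textbf{(C)} \textit{Let $F$ be as in (A), $N\geq1$, and let
$U_1,\ldots,U_N$ be patches for $z$ with disjoint closures. For fixed
$t_0$ and fixed modifications $w_j$ in $U_j$, $j\geq2$, there is a
Killing field $K$ such that, at $(t_0,z)$,}
\begin{equation}\label{C}
\delta_{w_1}\delta_{w_2}\cdots\delta_{w_N}F=\delta_{w_1}J_K
\quad\textit{for all modifications $w_1$ in $U_1$.}
\end{equation}
\textit{The functions $w_1\mapsto\delta_{w_1}J_I$ are linearly
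independent, even when restricted to arbitrarily small $w_1$.}\\[0.15cm]
Let $\bar z(t)$ and $\bar z(t)+w_j(t)$ be the solutions with data $z$
and $z+w_j$ at $t_0$. For $t$ near $t_0$, $w_j(t)$ is supported in
$U_j$. Consider
\[
\tilde F:=\delta_{w_2(t)}\cdots\delta_{w_N(t)}F
\]
on fields that differ from $\bar z(t)$ only over the ball $\mathcal B$
of $U_1$. Adding any of the $w_j(t)$ to such a solution gives again a
solution, so $\tilde F$ is conserved. It is $1$--local, and invariant
under gauge transformations supported over $\mathcal B$.\\[0.15cm]
(iv) Over $\mathcal B$ use the fluid variables (cp. \cite{BH}),
functions of $y$,
\begin{equation}\label{euler}
u=(x_{M+1},\ldots,x_d,\zeta),\quad
\pi=q\,(p_{M+1},\ldots,p_d,-1),\quad
q=\Big|\det\frac{\partial y}{\partial\varphi}\Big|^{-1}.
\end{equation}
The constraint becomes $q\,p_r=-\pi\cdot\partial_ru$ for $r\leq M$, and
(\ref{eom}) becomes the canonical system for $(u,\pi)$ with Hamiltonian
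$\frac12\int q\,(p^2+g)\,d^My$. Given $u$, the momenta $\pi$ and the
velocities $\dot u$ determine each other. Let $\epsilon$ be the
difference between $(u,\pi)$ and the data of $\bar z(t)$. It has compact
support in $\mathcal B$, and its $q$--component has integral zero; call
such variations \emph{admissible}. By \cite{Mo}, every admissible
$\epsilon$ with $q>0$ comes from some $z$, unique up to gauge. So
$\tilde F$ is a smooth function of $t$ and of $\epsilon$ in a convex
set, and
\begin{equation}\label{grad}
\delta\tilde F=\int_{\mathcal B}
\big(\tilde F_u\cdot\delta u+\tilde F_\pi\cdot\delta\pi\big)\,d^My
\end{equation}
with smooth $\tilde F_u,\tilde F_\pi$. This is clear for variations at
fixed $y(\varphi)$. The remaining ones, $\delta z=Y^r\partial_rz$, have
$\delta q=-\partial_r(qY^r)$ and $\delta\tilde F=\int qY^r\alpha_r$ with
smooth $\alpha$. Gauge invariance forces $\alpha=d\lambda$, so
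$\delta\tilde F=\int\lambda\,\delta q$. The last component of
$\tilde F_\pi$ is determined only up to a constant.\\[0.15cm]
(v) Admissible variations in two disjoint balls can be realized by
changes of $z$ with disjoint supports. By $1$--locality, an admissible
variation in a closed ball $\mathcal B_1\subset\mathcal B$ therefore
changes $(\tilde F_u,\tilde F_\pi)$ outside $\mathcal B_1$ only by a
locally constant shift of that last component. As $M\geq2$,
$\mathcal B\setminus\mathcal B_1$ is connected. Hence the constant can
be fixed so that $\tilde F_\pi$ is independent of $\epsilon$ near
$\partial\mathcal B$, and then nothing changes outside $\mathcal B_1$.
Since $\mathcal B\setminus\{y\}$ is connected too, an admissible
variation vanishing near $y$ is a finite sum of admissible variations
in balls avoiding $y$. So $\tilde F_\pi(y)$ depends only on $t$ and the
germ of $\epsilon$ at $y$.

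In fact a finite jet suffices, by the following Peetre--type argument
(cp. \cite{BDLR}). Restrict supports to a closed ball
$\mathcal B_0\subset\mathcal B$, with $y$ in its interior. By
continuity there is a $k$ such that
$|D\tilde F_\pi\,v|\leq C\|v\|_{C^k}$ on $\mathcal B_0$, for $t$ near
$t_0$ and $\epsilon$ in a $C^k$--ball around any given $\epsilon_0$. An
admissible $v$ with zero $k$--jet at $y$ is a $C^k$--limit of admissible
variations vanishing near $y$, so $(D\tilde F_\pi\,v)(y)=0$.
Integrating along segments, $\tilde F_\pi(y)$ is a function of $t$, $y$
and the $k$--jet of $(u,\pi)$ at $y$. Inserting cut--off Taylor
polynomials (with the integral of $q$ corrected away from $y$) shows
that this function is smooth. It also shows that all nearby $k$--jets
occur, with arbitrary higher derivatives.\\[0.15cm]
(vi) As $\tilde F$ is conserved, (\ref{grad}) is constant in time for
every admissible solution $(\delta u,\delta\pi)$ of the linearized
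equations. But (\ref{grad}) is its symplectic product with
$(\tilde F_\pi,-\tilde F_u)$. So this pair solves the linearized
equations too, except possibly for a term $c(t)$ in the equation for
$\delta\dot\zeta$. Evaluation near $\partial\mathcal B$ shows that
$c(t)$ is independent of $\epsilon$. Since $\zeta$ enters the
Hamiltonian only through its derivatives, $c(t)$ is removed by
subtracting $\int c\,dt$ from the last component of $\tilde F_\pi$.

Now (B) applies to the variation $\delta u=\tilde F_\pi$. As $\delta\pi$
is determined by $\delta u$ and $\delta\dot u$, the pair
$(\tilde F_\pi,-\tilde F_u)$ is locally the action on $(u,\pi)$ of a
Killing field $K$ plus a multiple of the dilation. The action of $K$ is
generated by $J_K$. Up to a time translation, the dilation acts by
$\delta u=u-y^r\partial_ru$, $\delta\pi=-y^r\partial_r\pi$. If this came
from a gradient, the mixed second derivatives in the directions
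$\delta u=\mu$ and $\delta\pi=\nu$ would agree. Their difference,
however, is
\begin{equation}\label{dil}
\int\nu\cdot(\mu-y^r\partial_r\mu)-\int\mu\cdot y^r\partial_r\nu
=(M+1)\int\mu\cdot\nu .
\end{equation}
So the dilation does not occur.

A Killing field that is tangent to the brane near $y$ at time $t_0$,
for an open set of $\epsilon$, vanishes on an open piece of the
hyperplane $t=t_0$, and hence identically. Thus $K$ is unique and
locally constant in $(y,\epsilon)$, so constant by connectedness.
Integrating $D\tilde F=DJ_K$ gives (\ref{C}). If $\delta_wJ_K=0$ for all
small $w$, then $K^u-K^a\partial_au=(0,\ldots,0,c)$ on $\mathcal B$,
with $c$ fixed by the data near $\partial\mathcal B$. By the same
argument $K=c\,\partial_\zeta$. This proves (C).\\[0.15cm]
Applying (C) to each of the $N$ arguments gives
\begin{equation}\label{prod}
\delta_{w_1}\cdots\delta_{w_N}F
=c^{I_1\ldots I_N}\,\delta_{w_1}J_{I_1}\cdots\delta_{w_N}J_{I_N},
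\end{equation}
with unique coefficients $c$, which a priori depend on the patches, on
$z$ and on $t$. They depend on none of these.

\emph{Patches.} By uniqueness, $c$ is unchanged when the patches are
shrunk. It is therefore a locally constant function on the space of $N$
distinct points of $\mathbb M$, which is connected for $M\geq2$. So $c$
is independent of the patches, and symmetric in its indices.

\emph{Fields.} For a modification $w_0$ in a patch $U_0$, choose the
$U_j$ away from $U_0$. Then $\delta_{w_0}$ annihilates the left side of
(\ref{prod}) and each $\delta_{w_j}J_I$, so $c(z+w_0)=c(z)$. Any
$z'\in\mathcal P$ near $z$ is reached by finitely many such steps,
through the points $R\big(z+(\chi_1+\ldots+\chi_n)(z'-z)\big)$, where
the $\chi_n$ are a fine partition of unity. So $c$ is constant on
$\mathcal P$.

\emph{Time.} Finitely many choices of the $w_j$ determine $c$. When $z$
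and the $z+w_j$ evolve for a short time, the left side of (\ref{prod})
and all $\delta_{w_j}J_I$ are conserved. So $c$ is independent of $t$.

Consequently
\begin{equation}\label{ind}
F_1:=F-\frac1{N!}\,c^{I_1\ldots I_N}J_{I_1}\cdots J_{I_N}
\end{equation}
is a conserved observable with $\delta_{w_1}\cdots\delta_{w_N}F_1=0$.
Differentiating along $w_j=R(z+s_jv_j)-z$ gives
$D^NF_1(v_1,\ldots,v_N)=0$ for tangent vectors supported in patches
with disjoint closures. Writing $v_j=\sum_nDR(\chi_nv_j)$ extends this
to arbitrary disjoint supports. So $F_1$ is $(N-1)$--local. A
$0$--local conserved observable is constant, and (A) follows by
induction.\\[0.15cm]
It follows that for $M\geq2$ the invariants (\ref{inv}) generate all
conserved $N$--local observables, for all $N$. Any other Lax pair, of
whatever size and with whatever spectral parameters, can reproduce
within this class only polynomials in them. This applies in particular
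to gauge invariant traces, and to expansion coefficients of determinants
or monodromies, whenever these are polynomial in the fields and have
smooth functional derivatives.

Power series give nothing new either. Let $F=\sum_nF_n$ be conserved and
time--independent, where $F_n$ is a polynomial observable of weight $n$
under
$z\mapsto\lambda\cdot z:=(\lambda x,\lambda^Mp,\lambda^{M+1}\zeta)$,
and the sum converges at $\lambda\cdot z$ for small $\lambda>0$. With
$z(t)$, also $\lambda\cdot z(\lambda^{M-1}t)$ solves (\ref{eom}). So
each $F_n$ is conserved, hence a polynomial in the $J_I$. There are thus
at most $\frac12D(D+1)-1$ independent analytic integrals of this kind,
for infinitely many degrees of freedom.

For $d=M$ (e.g. membranes in four dimensions) $g$ has zeros on every
closed $\mathbb M$, and (A) makes no statement, but (B) still holds. By
Noether's theorem \cite{Ol}, local conservation laws modulo trivial ones
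correspond to variational symmetries, and by (\ref{dil}) the dilation is
not one. So for all $d\geq M\geq2$ the Poincar\'e currents are the only
non--trivial local conserved currents, of any order. Nothing is claimed
about symmetry reductions, matrix regularizations, or functionals outside
the classes above.\\[0.15cm]
It remains to comment on the self--dual ansatz of \cite{dual}, whose
consistency was left open there. \textit{No solution in $\mathcal P$
satisfies $P=QC$ with a constant matrix $C$.} For $C=0$ one would have
$\Delta x=0$, contradicting $\int x\cdot\Delta x=-M\int g$. Otherwise
$C=Q^{-1}P$, and $C^TC=(p^2/g)\mathbf 1$ gives $p^2=c^2g$ with a constant
$c>0$. Up to the sign $(-1)^{M+1}$, conjugation by $C$ acts on the
$\gamma^i$ as $O=R_\tau R_p$, where $R_p$ and $R_\tau$ are the
reflections of $\mathbb R^d$ reversing $p$ and the tangent space $\tau$
of $x$. So $O$ is constant. At a maximum of $\zeta$ one has
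$p\perp\tau$; hence $O$ is the reflection reversing a fixed
$(M+1)$--dimensional space $W$. At every point the range $W$ of
$O-\mathbf 1$ lies in $\tau+\mathbb Rp$, so $\tau+\mathbb Rp=W$, and
$Op=-p$ gives $p\perp\tau$. Therefore
\begin{equation}\label{sd}
2p\cdot\Delta x=c^2\dot g=2c^2gg^{rs}\partial_rx\cdot\partial_sp
=-2c^2\,p\cdot\Delta x ,
\end{equation}
i.e. $g^{rs}\,p\cdot\partial_r\partial_sx=0$. Then $x$ would be a closed
minimal hypersurface in a translate of $W$, which is impossible.

\begin{thebibliography}{99}
\bibitem{rev} J.~Hoppe, \textit{Relativistic membranes}, J. Phys. A 46
(2013) 023001.
\bibitem{dual} J.~Hoppe, \textit{Dual variables for M-branes},
arXiv:2101.04495.
\bibitem{sq} J.~Hoppe, \textit{Square-roots and Lax-pairs for
supersymmetrizable systems}, arXiv:2101.01803.
\bibitem{rm} J.~Hoppe, \textit{On the r-matrix of M(embrane)-theory},
arXiv:2101.11510.
\bibitem{Po} K.~Pohlmeyer, Phys. Lett. B 119 (1982) 100.
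\bibitem{graph} J.~Hoppe, \textit{Non-linear realization of Poincar\'e
invariance in the graph-representation of extremal hypersurfaces},
arXiv:0806.0656.
\bibitem{CM} S.~Coleman, J.~Mandula, Phys. Rev. 159 (1967) 1251.
\bibitem{BLR} D.~Buchholz, J.T.~{\L}opusza\'nski, Sz.~Rabsztyn,
\textit{Non-local charges in local quantum field theory}, DESY 85-041
(1985); see also Nucl. Phys. B 263 (1986) 155.
\bibitem{AT} I.M.~Anderson, C.G.~Torre, \textit{Classification of
generalized symmetries for the vacuum Einstein equations},
arXiv:gr-qc/9404030.
\bibitem{KM} A.V.~Kiselev, G.~Manno, \textit{On the symmetry structure of
the minimal surface equation}, arXiv:math/0410557.
\bibitem{Ho} L.~H\"ormander, \textit{Lectures on Nonlinear Hyperbolic
Differential Equations}, Springer 1997, Chapter 6.
\bibitem{AAR} P.T.~Allen, L.~Andersson, A.~Restuccia, \textit{Local
well-posedness for membranes in the light cone gauge}, Commun. Math.
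Phys. 301 (2011) 383.
\bibitem{Mo} J.~Moser, \textit{On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965) 286.
\bibitem{BH} M.~Bordemann, J.~Hoppe, \textit{The dynamics of relativistic
membranes I}, Phys. Lett. B 317 (1993) 315.
\bibitem{BDLR} C.~Brouder, N.V.~Dang, C.~Laurent-Gengoux, K.~Rejzner,
\textit{Properties of field functionals and characterization of local
functionals}, arXiv:1705.01937.
\bibitem{Ol} P.J.~Olver, \textit{Applications of Lie Groups to
Differential Equations}, 2nd ed., Springer 1993, Section 5.3.
\end{thebibliography}

\end{document}
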